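\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand\T{\mathcal T}

\begin{document}

\title{The complexity of word length in Thompson's group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of the word metric of Thompson's group $F$
with respect to the generating sets $X_n=\{x_0,x_1,\ldots,x_n\}$. For
$n=1$, Fordham's method computes word length in linear time. We prove that
for every $n\geq 2$ the problem is NP-complete. We also show that it is
NP-hard to recognize geodesic words, and to compute rotation distance when
rotations are confined to the first three nodes of the right arm. Finally,
we give algorithms which find a minimal length representative in
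subexponential time, and a representative within any prescribed factor
$1+\varepsilon$ of minimal length in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Thompson's group $F$ has a standard infinite sequence of generators
$x_0,x_1,x_2,\ldots$, and each initial segment $X_n=\{x_0,\ldots,x_n\}$
with $n\geq 1$ already generates it. The word metric for $X_1$ is
unusually well understood. Fordham \cite{fordham} showed that the length
of an element is a sum of weights which can be read off its tree pair
diagram in linear time, and Belk and Brown \cite{bb} and Guba \cite{guba}
found other formulas of the same kind. Cleary and Taback \cite{ct} used
Fordham's method to decide which generators shorten a given element, to
classify dead ends, and to construct minimal length representatives of
positive and negative elements. At the other extreme, word length with
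respect to the whole infinite sequence is simply a count of carets.

It is natural to ask how much of this survives a change of finite
generating set. Horak, Stein and Taback \cite{hst} extended the length
formula to every $X_n$, but their formula contains a minimum over
exponentially many trees. In this paper we show that, unless
$\mathrm P=\mathrm{NP}$, no efficient method can replace it: {\em for every
$n\geq 2$, it is NP-complete to decide whether a given element of $F$ has
length at most a given integer with respect to $X_n$.} Thus adjoining the
single generator $x_2=x_0^{-1}x_1x_0$ turns a linear time problem into an
NP-complete one.

Finding geodesics is known to be NP-hard in some other finitely generated
groups, such as wreath products over ${\bf Z}^2$ \cite{parry} and free
metabelian groups \cite{mruv}. We know of no earlier example of a group in
which word length is computable in polynomial time for one finite
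generating set and NP-complete for another. Dorfer \cite{dorfer} has
recently shown that unrestricted rotation distance between binary trees is
NP-complete. That is a different metric, and we do not use his result.

The paper is arranged as follows.

\begin{itemize}
\item
In {\bf Section 2} we recall forest diagrams and express word length as a
number of elementary moves on forests.

\item
In {\bf Section 3} we give a short proof of the formula of Horak, Stein
and Taback, in a version which also produces representatives.

\item
In {\bf Section 4} we prove the main theorem. We build the two forests of
a diagram with two stacks, and use them to store the positive and negative
clauses of a planar Boolean formula.

\item
In {\bf Section 5} we apply this construction to geodesic words, to
rotation distance, and to other generating sets.

\item
In {\bf Section 6} we show what can still be computed: minimal length
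representatives in time $2^{O(\sqrt{\ell})}$ from a word of length $\ell$,
and nearly minimal ones in polynomial time.
\end{itemize}

\section{Thompson's group $F$}
\label{sec:F}

We use the presentation
$$
F=\langle x_k,\ k\geq 0 \mid x_i^{-1}x_jx_i=x_{j+1}\ \text{ for } i<j\rangle,
$$
and write $|w|_n$ for the word length of $w\in F$ with respect to $X_n$.
The integer $n$ is fixed in all statements about running time. The facts
about diagrams recalled in this section, up to Lemma \ref{lem:moves}, are
standard; see \cite{cfp} and \cite{belk}.

\subsection{Forest diagrams}

A {\em forest} is a sequence $T_0,T_1,\ldots$ of finite rooted binary
trees, all but finitely many of which are trivial, that is, consist of one
leaf. We identify the leaves, from left to right, with the intervals
$[0,1],[1,2],\ldots$, and call the nonnegative integers {\em points}.

A {\em subtree} is a vertex together with all of its descendants. The union
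of its leaves is an interval $[a,b]$, its {\em span}, and we say that it
{\em starts} at $a$ and {\em ends} at $b$. Subtrees of different forests
are regarded as equal if they have the same shape and the same span. A
caret whose two children span $[a,c]$ and $[c,b]$ is {\em based at} $a$ and
{\em covers} $c$. A point covered by no caret is {\em exposed}. The exposed
points are the endpoints of the spans of the trees $T_i$.

A forest with $e_a$ carets based at $a$ represents the positive element
$x_0^{e_0}x_1^{e_1}\cdots$. A {\em diagram} is a pair $(P,Q)$ of forests,
and it represents $PQ^{-1}$. It is what remains of a tree pair diagram when
the right arm of each tree is removed. If $P$ and $Q$ both contain a caret
whose children are the same two leaves, these {\em opposite} carets may be
removed without changing the element. A diagram with no opposite carets is
{\em reduced}, and every element has exactly one reduced diagram. In a
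reduced diagram, $P$ and $Q$ have no nontrivial subtree in common.

\subsection{The action of the generators}

A {\em merge of index $i$} joins the trees $T_i$ and $T_{i+1}$ of a forest
by a new caret. A {\em split of index $i$} removes the top caret of a
nontrivial tree $T_i$. Both are called {\em moves}. The index of a move at
a caret based at $a$ is thus the number of trees to the left of $a$.

If $(P,Q)$ represents $w$, then applying a split of index $i$ to $Q$ gives
a diagram for $wx_i$, and applying a merge of index $i$ gives a diagram for
$wx_i^{-1}$. A trivial tree can be split after adding a pair of opposite
carets. In particular the reduced diagram of a word can be found in
polynomial time.

\begin{lemma}
\label{lem:moves}
If $(P,Q)$ is the reduced diagram of $w$, then $|w|_n$ is the least number
of moves of index at most $n$ which transform $P$ into $Q$.
\end{lemma}

\begin{proof}
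Since $(P,P)$ represents the identity, such a sequence of moves spells a
word for $w$.

Conversely, take a word of length $\ell$ for $w$. Let $P'$ be a forest
whose first $n+\ell+1$ trees are complete binary trees of depth $\ell$.
Starting from $P'$, each letter can be carried out as a move, because we
are never asked to split a trivial tree. We obtain $\ell$ moves from $P'$
to a forest $Q'$ such that $(P',Q')$ represents $w$.

If $(P',Q')$ has opposite carets, delete one of their two leaves from every
forest in the sequence. Here a leaf which is a whole tree is simply
removed, and any other leaf is removed together with its parent caret, its
sibling taking the parent's place. A move at a caret having the deleted
leaf as a child now does nothing. Every other move becomes a move of the
same or smaller index. The first and last forests become $(P',Q')$ with
the opposite carets removed. Repeating this, we reach $(P,Q)$.
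\end{proof}

\section{Calculating word length with respect to $X_n$}
\label{sec:length}

Let $(P,Q)$ be the reduced diagram of $w$, and let $c(w)$ be the total
number of carets in $P$ and $Q$. A point is {\em active} if some caret of
$P$ or $Q$ is based there. Let $\Gamma$ be the directed graph on the points
which has an arc $a\to b$ whenever $[a,b]$ is the span of a subtree of $P$
or of $Q$. In this case we call $a$ an {\em in-neighbor} of $b$.

A {\em penalty tree} is a finite tree in $\Gamma$, directed away from the
root $0$, which contains every active point. The {\em depth} of one of its
vertices is the distance from $0$ in the tree. The {\em height} is the
length of the longest directed path in the tree starting at that vertex. A
vertex is {\em charged} if it has depth at least $2$ and height at least
$n-1$. The {\em weight} of a penalty tree is the number of its charged
vertices, and $p_n(w)$ denotes the least possible weight.

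The following is the formula of \cite{hst}, restated for forests. We
include a proof because we need the words which it produces.

\begin{theorem}[Horak, Stein and Taback \cite{hst}]
\label{thm:formula}
For every $n\geq 1$ and $w\in F$ we have $|w|_n=c(w)+2p_n(w)$.
\end{theorem}

\begin{example}
Let $w=x_1^mx_m^{-1}x_{m-1}^{-1}\cdots x_1^{-1}$ with $m\geq 2$. Then
$c(w)=2m$ and the active points are $1,\ldots,m$. The penalty tree with
arcs $0\to1$ and $1\to j$ for $2\leq j\leq m$ has least weight for all $n$.
It gives $|w|_1=4m-2$, as computed in \cite{ct}, and $|w|_n=2m$ for
$n\geq 2$.
\end{example}

We begin with the upper bound.

\begin{lemma}
\label{lem:upper}
From a penalty tree $\T$ of weight $p$ one can construct, in polynomial
time, a word in $X_n^{\pm1}$ of length $c(w)+2p$ which represents $w$.
\end{lemma}

\begin{proof}
We first transform $P$ into $Q$ without regard to indices. For a point $v$,
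list the subtrees of $P$ starting at $v$ in decreasing order, down to the
leaf $[v,v+1]$, followed by the nontrivial subtrees of $Q$ starting at $v$
in increasing order. Every arc leaving $v$ is the span of a member of this
list.

To {\em visit} a vertex $v$ of $\T$ is to make the tree starting at $v$ run
through this list, first by splits and then by merges. Whenever the current
member of the list, including the first and the last, ends at a child $u$
of $v$ in $\T$ which has not yet been visited, we pause and visit $u$. A
visit to $u$ changes nothing to the left of $u$. The process consists of
the visit to $0$.

We check by induction on time that each step is possible. So far we have
only removed carets of $P$ and added carets of $Q$. Hence each point is
exposed during a single interval of time. At the start of that interval,
the tree starting at the point is the first member of its list. During the
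interval, that tree changes only in the course of the visit to the point.
So each visit begins correctly, and the splits can be made.

Suppose next that we are to add the caret of $Q$ which is based at $v$ and
covers $c$. The tree starting at $v$ ends at $c$, and we need the tree
starting at $c$ to be the last member of the list of $c$. If $c\notin\T$,
then $c$ is inactive and its list has only one member. If $c\in\T$, we
claim that the visit to $c$ is finished. Let $u$ be the parent of $c$ in
$\T$.
\begin{enumerate}
\item If $u=v$, the claim follows from the rule for pausing.
\item If $v<u<c$, then $u$ was covered by an earlier merge. By induction
the visit to $u$ was finished then, and it included the visit to $c$.
\item If $u<v$, then $[u,c]$ overlaps the span of the caret being added,
and neither interval contains the other. So $[u,c]$ is the span of a
subtree of $P$. As $v$ is exposed, this subtree has been split, and $c$ was
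visited before that split.
\end{enumerate}
Thus the process can be carried out. It visits every vertex of $\T$, so it
transforms $P$ into $Q$ in $c(w)$ moves.

During the visit to $v$, the trees to the left of $v$ span the arcs of the
path from $0$ to $v$ in $\T$. Now insert a merge of index $0$ before the
visit to each charged vertex, and a split of index $0$ after it. This adds
$2p$ moves. The index of a move based at $v\neq 0$ becomes one more than
the number of uncharged vertices of depth at least $2$ on the path to $v$,
counting $v$ itself. These vertices have distinct heights in
$\{0,\ldots,n-2\}$, so the index is at most $n$.
\end{proof}

For the lower bound we need a fact about trees.

\begin{lemma}
\label{lem:marks}
Let some edges of a finite rooted tree $T$ be marked, so that every path
descending from the root has at most $\beta$ unmarked edges. Then the
number of marked edges is at least the number $e_\beta(T)$ of non-root
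vertices of height at least $\beta$.
\end{lemma}

\begin{proof}
We use induction on the size of $T$. Let $u$ be a child of the root, with
subtree $T_u$, and let $\delta$ be $1$ if $u$ has height at least $\beta$
and $0$ otherwise. This branch contributes $e_\beta(T_u)+\delta$ to
$e_\beta(T)$. If the edge to $u$ is marked, the branch has at least
$e_\beta(T_u)+1$ marked edges. If it is not, then $\beta\geq1$ and the
branch has at least $e_{\beta-1}(T_u)$ marked edges. This is at least
$e_\beta(T_u)+\delta$, since a vertex of height at least $\beta$ has a
proper descendant of height exactly $\beta-1$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:formula}.}
By Lemmas \ref{lem:moves} and \ref{lem:upper}, it remains to show that a
sequence of $\ell$ moves of index at most $n$ from $P$ to $Q$ has
$\ell\geq c(w)+2p_n(w)$.

Call a subtree of a forest in the sequence {\em genuine} if it is a subtree
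of $P$ or $Q$, and {\em temporary} otherwise. Leaves are genuine, and so
are subtrees of genuine subtrees. Each move creates or destroys exactly one
subtree. Each of the $c(w)$ nontrivial genuine subtrees requires at least
one move, and each temporary one requires at least two. So if there are $t$
distinct temporary subtrees, then $\ell\geq c(w)+2t$.

For each temporary subtree, go to its right child and then descend through
left children until a genuine subtree is first reached. Mark the arc of
$\Gamma$ given by its span. At most $t$ arcs are marked, and none of them
leaves $0$.

Let $a$ be active. At some time a move is made at a caret based at $a$, and
there are then at most $n$ trees to the left of $a$. Cut each of them into
its maximal genuine subtrees. The spans of the pieces form a path from $0$
to $a$ in $\Gamma$. Within each tree, every piece but the first starts at a
point covered by the top caret of a temporary subtree, and so gives a
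marked arc. Hence the path has at most $n$ unmarked arcs.

Take a tree of shortest paths from $0$ to the active points, measuring a
path by its number of unmarked arcs. This is a penalty tree. Each path from
its root has at most $n$ unmarked arcs, and the first arc is unmarked.
Apply Lemma \ref{lem:marks} with $\beta=n-1$ below each vertex of depth
$1$. It shows that the weight is at most $t$, so $p_n(w)\leq t$.
\qed

\section{Word length is NP-complete}
\label{sec:hard}

\begin{theorem}
\label{thm:main}
Let $n\geq 2$. Given a word in $X_n^{\pm1}$ representing $w\in F$, and an
integer $K$, it is NP-complete to decide whether $|w|_n\leq K$.
\end{theorem}

By Lemma \ref{lem:upper}, it makes no difference whether $w$ is given by a
word or by its diagram. The key step in the proof is to produce elements
for which a penalty tree of least weight solves a hitting set problem.
Throughout this section $n\geq 2$.

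\subsection{Building forests with stacks}

\begin{lemma}
\label{lem:stack}
Begin with a stack whose only entry is $1$. For $c=2,\ldots,N$ in turn, pop
any number of entries other than $1$, let $\pi(c)$ be the entry then on
top, and push $c$. There is a binary tree spanning $[1,N+1]$ such that, for
$2\leq c\leq N$, the caret covering $c$ is based at $\pi(c)$, and the
subtrees ending at $c$ start exactly at $\pi(c)$ and at the entries popped
in step $c$.
\end{lemma}

\begin{proof}
Before step $c$ we have a tree spanning $[1,c]$ in which the subtrees
ending at $c$ start exactly at the entries of the stack. Initially this is
the leaf $[1,2]$. In step $c$, replace the subtree spanning $[\pi(c),c]$ by
a caret joining it to the new leaf $[c,c+1]$. The subtrees which still end
at $c$ are those stated, and later steps do not alter them. The subtrees
ending at $c+1$ start at the entries of the new stack.
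\end{proof}

Now run two such stacks side by side, with the same $N$. Let $P$ and $Q$ be
the forests which have the two resulting trees as $T_1$ and all other trees
trivial. Call the two values of $\pi(c)$ the {\em bases} of $c$. By Lemma
\ref{lem:stack} the following hold.
\begin{enumerate}
\item[(a)] The only arc leaving $0$ ends at $1$. For $2\leq c\leq N$, the
in-neighbors of $c$ are its bases and the entries popped from either stack
in step $c$.
\item[(b)] The active points are the points which occur as bases.
\item[(c)] The diagram is reduced unless some inactive point $c$ has both
bases equal to $c-1$.
\end{enumerate}

\subsection{Stack programs}

A {\em stack program} operates on two stacks of symbols, initially empty.
It consists of rounds $r=1,\ldots,R$, and between rounds it may discard
symbols from the top of either stack. In round $r$ a new symbol $y_r$ is
pushed onto one stack. We call this the {\em near} stack for the round, and
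the other the {\em far} stack. The round is then either {\em idle} or makes
a {\em test}. A test is a set consisting of $y_r$ and the top $j$ symbols of
the far stack, for some $j\geq1$; after it, the top $j-1$ of these symbols
are discarded. The {\em hitting number} $\tau$ of the program is the least
size of a set of symbols which meets every test.

\begin{proposition}
\label{prop:program}
From a stack program with $R\geq1$ rounds and an integer $k\geq1$, one can
construct, in time polynomial in $R$ and $k$, the reduced diagram of an
element $w$ with
$$
|w|_n=2R(n+3)+2k+2\tau .
$$
\end{proposition}

\begin{proof}
We run two stacks of points, one for each stack of symbols. Put $g_0=1$.
Round $r$ adds $n+2$ consecutive points: the symbol $y_r$, a {\em shield}
$s_r$, a {\em gate} $g_r$, and a {\em tail} of $n-1$ further points.

Between rounds, each stack of points consists of $1$, then the symbols of
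the corresponding stack of the program, and then some {\em auxiliary}
entries. Discarded symbols count as auxiliary, and so does $y_r$ on the far
stack of round $r$. The following table lists what is popped before each
new point is pushed.

\begin{center}
\small
\begin{tabular}{|l|l|l|}
\hline
New point & Near stack & Far stack \\ \hline
$y_r$ & all auxiliary entries & nothing \\ \hline
$s_r$, test round & nothing & all auxiliary entries \\ \hline
$s_r$, idle round & nothing & all entries above $g_{r-1}$ \\ \hline
$g_r$, test round & $s_r$ & $s_r$ and the top $j-1$ symbols \\ \hline
$g_r$, idle round & $s_r$ & $s_r$ \\ \hline
each tail point & nothing & nothing \\ \hline
\end{tabular}
\end{center}

\noindent
This preserves the stated form of the stacks, and leaves $g_r$ and its tail
on top of both. After the last round we add $k$ more points. Each has base
$1$ in $P$, and has the last tail point as its base in $Q$.

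The shields and the last $k$ points are inactive. The point $1$, the
symbols, the gates and the tail points are active. Indeed $y_r$ is a base
of $s_r$, the gate $g_r$ is a base of the first point of its tail, and
every tail point is a base of the point after it. No inactive point has
both bases equal to its predecessor: for $s_r$, this is because $y_r$ is
popped from the far stack. So the diagram is reduced by (c), and
$$
c(w)=2R(n+2)+2k.
$$

From (a) and the table we read off three facts.
\begin{itemize}
\item The point $g_{r-1}$ is an in-neighbor of $y_r$.
\item In a test round, the in-neighbors of $g_r$ are exactly $s_r$ and the
members of the test. In an idle round they include $g_{r-1}$.
\item The only in-neighbor of a tail point is its predecessor.
\end{itemize}
By Theorem \ref{thm:formula}, it suffices to show that $p_n(w)=R+\tau$.

Let $Z$ be a set of symbols meeting every test. Form a penalty tree $\T_Z$
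as follows. Attach $1$ to $0$, each $y_r$ to $g_{r-1}$, and each tail point
to its predecessor. Attach $g_r$ to a member of $Z$ in its test, or to
$g_{r-1}$ if the round is idle. Tail points have height at most $n-2$. A
symbol to which no gate is attached has height $0$, which is less than
$n-1$. The charged vertices are therefore the $R$ gates and those members
of $Z$ to which a gate is attached. Hence $p_n(w)\leq R+\tau$.

Conversely, consider any penalty tree. It contains the last point of each
tail, and this point can only be reached from the gate along the tail. So
every gate $g_r$ with $r\geq1$ has height at least $n-1$. Every vertex
greater than $1$ has depth at least $2$, so these $R$ gates are charged. In
a test round, the parent of $g_r$ is $s_r$ or a member of the test, and it
is also charged. Take the set of these parents and replace each $s_r$ in it
by $y_r$. The result meets every test, so there are at least $\tau$ such
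parents. Hence the weight is at least $R+\tau$.
\end{proof}

\subsection{Encoding Boolean formulas}

Consider a formula in conjunctive normal form in which each clause has only
positive or only negative literals. We call it {\em nested} if it is given
with a listing $o_1,\ldots,o_m$ of its occurrences of variables such that
\begin{enumerate}
\item the occurrences of each variable are consecutive, with the positive
ones before the negative ones, and
\item there are no $i_1<i_2<i_3<i_4$ such that $o_{i_1},o_{i_3}$ lie in one
clause and $o_{i_2},o_{i_4}$ lie in a different clause of the same sign.
\end{enumerate}

De Berg and Khosravi \cite{dbk} proved that satisfiability is NP-complete
for formulas given with a drawing of the following kind. The variables are
disjoint segments of a horizontal line. Each clause has at most three
literals, all of one sign, and is drawn above the line if they are positive
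and below it if they are negative. Clauses are joined to their variables by
vertical edges, and there are no crossings.

Given such a drawing, go through the variables from left to right. At each
one, list first its upper edges and then its lower edges, each from left to
right. This listing makes the formula nested. Thus {\em satisfiability of
nested formulas is NP-hard.}

\begin{proposition}
\label{prop:formula}
From a nested formula with $m\geq1$ occurrences one can construct, in
polynomial time, a stack program with at most $3m$ rounds and $\tau\geq m$,
such that $\tau=m$ if and only if the formula is satisfiable.
\end{proposition}

\begin{proof}
To each occurrence $o_i$ assign a symbol $a_i$ for the first stack and a
symbol $b_i$ for the second. The {\em representative} of $o_i$ is $a_i$ if
$o_i$ is positive and $b_i$ if it is negative. Write $v_1,\ldots,v_{2m}$
for the sequence $a_1,b_1,\ldots,a_m,b_m$.

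For $t=1,\ldots,2m$, play a round which pushes $v_t$. If $t>1$ and
$v_{t-1},v_t$ come from the same variable, this round tests
$\{v_{t-1},v_t\}$. Otherwise it is idle. After the round, if $t>1$,
{\em retire} $v_{t-1}$. At the very end retire $v_{2m}$. A symbol is on top
of its stack when it is retired, and it is treated as follows.
\begin{enumerate}
\item If it is not a representative, discard it.
\item If it represents an occurrence which is not the last in its clause,
leave it in place.
\item If it represents the last occurrence in a clause $C$, play a round
which pushes a new symbol $d_C$ onto the other stack and tests $d_C$
together with all the representatives of $C$. Then discard $d_C$ and the
remaining representative of $C$.
\end{enumerate}

We check that (3) is legal. Below the retiring symbol lie, in order, the
representatives of the earlier occurrences of the same sign whose clauses
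have not yet been tested. If one of these belonged to a clause $C'\neq C$
and lay above the first representative of $C$, then $C'$ would have a
further occurrence after the last one of $C$. This contradicts the second
condition for a nested formula. So the representatives of $C$ form a top
segment of the stack.

The tests of this program are
\begin{itemize}
\item $\{a_i,b_i\}$ for each $i$,
\item $\{b_i,a_{i+1}\}$ when $o_i$ and $o_{i+1}$ have the same variable, and
\item $d_C$ together with the representatives of $C$, for each clause $C$.
\end{itemize}
The tests of the first kind are disjoint, so $\tau\geq m$.

Given a truth assignment $\alpha$, let $Z_\alpha$ contain $a_i$ if the
variable of $o_i$ is true and $b_i$ if it is false. This set has $m$
members. It meets all tests of the first two kinds, and it meets the test
of $C$ exactly when $\alpha$ satisfies $C$. So $\tau=m$ if the formula is
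satisfiable.

Conversely, let $Z$ have $m$ members and meet every test. It contains
exactly one of $a_i,b_i$ for each $i$, and no $d_C$. If $o_i$ and $o_{i+1}$
have the same variable and $a_i\in Z$, then $b_i\notin Z$, and so
$a_{i+1}\in Z$. Declare a variable true if $a_i\in Z$ for one of its
positive occurrences $o_i$. This satisfies every positive clause. A
negative clause contains an occurrence $o_j$ with $b_j\in Z$. If its
variable were true, then $a_i\in Z$ for an earlier occurrence $o_i$ of that
variable, and hence $a_j\in Z$, which is impossible. So every negative
clause is satisfied as well.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:main}.}
The problem is in NP. A minimal length representative is no longer than the
given word, and two words can be compared through their reduced diagrams.

Given a nested formula, apply Proposition \ref{prop:formula} and then
Proposition \ref{prop:program} with $k=1$. Convert the resulting diagram to
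a word by Lemma \ref{lem:upper}, using any penalty tree. The element $w$
satisfies $|w|_n\leq 2R(n+3)+2+2m$ if and only if the formula is
satisfiable.
\qed

\section{Geodesic words, rotations and other generating sets}
\label{sec:consequences}

For $X_1$, the tables in \cite{ct} decide whether a generator lengthens or
shortens an element by inspecting a few carets. For $n\geq2$ no polynomial
time test does this, unless $\mathrm P=\mathrm{NP}$. Indeed all relators
have even length, so each generator changes the length by $\pm1$, and
adding these changes along a word would compute its length. Even
recognizing a minimal length representative is hard.

\begin{corollary}
\label{cor:geodesic}
For $n\geq2$, deciding whether a word in $X_n^{\pm1}$ is geodesic is
NP-hard under polynomial time Turing reductions.
\end{corollary}

\begin{proof}
Suppose that we can recognize geodesic words. Take a nested formula and an
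assignment $\alpha$ which violates exactly one clause $C$. The set
$Z=Z_\alpha\cup\{d_C\}$ meets every test, and each of its members is the
only member of $Z$ in some test. So $\T_Z$ has weight $R+m+1$. The word
obtained from $\T_Z$ by Lemma \ref{lem:upper} is geodesic exactly when
$\tau=m+1$, that is, when the formula is unsatisfiable. We can therefore
decide the satisfiability of any nested formula which comes with such an
assignment.

If the formula is satisfiable, we can also find a satisfying assignment.
For each variable in turn, add the one-literal clause which gives it its
value under $\alpha$, provided that the formula remains satisfiable. We can
decide this, since the enlarged formula is still nested and $\alpha$ still
violates only $C$. At the end, a satisfying assignment must agree with
$\alpha$ on the variables which received a clause and disagree on all the
others. This determines it.

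Now take any nested formula and introduce its clauses one at a time,
keeping an assignment which satisfies those introduced so far. When a new
clause is violated, the procedure above either finds a new assignment or
shows that the formula is unsatisfiable.
\end{proof}

Cleary \cite{cleary} used Fordham's method to compute, in linear time, the
rotation distance between binary trees when rotations are allowed only at
the root and its right child. Cleary and Taback \cite{ctarm} studied the
distances obtained by allowing further nodes of the right arm.

\begin{corollary}
For $n\geq2$, it is NP-hard to compute the rotation distance between two
binary trees when rotations are allowed only at the first $n+1$ nodes of
the right arm.
\end{corollary}

\begin{proof}
The forests in Proposition \ref{prop:program} have all their carets over an
interval $[0,N+1]$. Given a forest on these leaves, hang its trees in order
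from a right arm which ends in one extra leaf. This is a bijection onto the
binary trees with $N+2$ leaves. Under it, moves of index $i$ correspond to
rotations at the node of depth $i$ on the right arm. The moves constructed
from $\T_Z$ in Lemma \ref{lem:upper} involve only these leaves. So by Lemma
\ref{lem:moves}, the rotation distance equals $|w|_n$.
\end{proof}

Both kinds of behavior persist among arbitrarily large generating sets.

\begin{corollary}
Every finite subset of $F$ is contained in a finite generating set for
which word length is computable in polynomial time, and in another for
which deciding whether the word length is at most $K$ is NP-complete.
\end{corollary}

\begin{proof}
Let $S$ be the ball of radius $M$ with respect to $X_n$, with $M$ even and
large enough that $S$ contains the given subset. The length of $w$ with
respect to $S$ is $\lceil |w|_n/M\rceil$. For $n=1$ this is computed by
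Fordham's method. For $n=2$, repeat the proof of Theorem \ref{thm:main},
choosing $1\leq k\leq M/2$ so that $K=2R(n+3)+2k+2m$ is divisible by $M$.
The formula is then satisfiable if and only if $w$ has length at most $K/M$
with respect to $S$.
\end{proof}

Conjugation by $x_0$ raises every positive index by one. So Theorem
\ref{thm:main} also holds for $\{x_0,x_i,x_{i+1},\ldots,x_j\}$ whenever
$1\leq i<j$. Our argument does not cover sets with other gaps, such as
$\{x_0,x_1,x_3\}$.

\section{Finding short representatives}
\label{sec:short}

The graph $\Gamma$ is planar: draw the spans of $P$ as semicircles above
the line and those of $Q$ as semicircles below it. This limits how hard the
problem can be.

\begin{theorem}
\label{thm:algorithms}
Let $w\in F$ be given by a word of length $\ell$ in $X_n^{\pm1}$.
\begin{enumerate}
\item A minimal length representative of $w$ can be found in time
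$2^{O(\sqrt\ell)}$.
\item For each fixed $\varepsilon>0$, a representative of length at most
$(1+\varepsilon)|w|_n$ can be found in time polynomial in $\ell$.
\end{enumerate}
\end{theorem}

We first restate the minimization in local terms. Assume $w\neq1$, let $L$
be the largest active point, and restrict $\Gamma$ to $\{0,\ldots,L\}$.
This does not change $p_n(w)$. Call a point of this graph {\em required} if
it is active or is exposed in both forests. No arc passes over a point
exposed in both forests, so every penalty tree contains every required
point.

A {\em labeling} is a function $\lambda$ from the points to
$\{-1,0,\ldots,n-1\}$ with $\lambda(0)=n-1$. It is {\em valid} if every
required point has a nonnegative label, and every $v>0$ with
$\lambda(v)\geq0$ has a {\em supporter}, meaning an in-neighbor $u$ with
$$
\lambda(u)\geq\min\{\lambda(v)+1,\ n-1\}.
$$
The {\em cost} of $\lambda$ is the number of points $v>0$ with label $n-1$
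for which $0\to v$ is not an arc.

\begin{lemma}
\label{lem:labels}
The least cost of a valid labeling is $p_n(w)$, and a valid labeling yields
a penalty tree whose weight is at most its cost. Moreover
$L\leq |w|_n+n$, and every point $v>0$ has a required in-neighbor.
\end{lemma}

\begin{proof}
Given a penalty tree, label each of its nonzero vertices by the minimum of
its height and $n-1$, and label the points outside it by $-1$. This
labeling is valid, and its cost is at most the weight. Given a valid
labeling, attach each $v>0$ with $\lambda(v)\geq0$ to $0$ if possible, and
otherwise to a supporter. By induction from the leaves, the minimum of the
height of $v$ and $n-1$ is at most $\lambda(v)$. So the weight of this tree
is at most the cost.

At most $c(w)$ of the points $1,\ldots,L$ are covered in some forest. The
rest lie on the path from $0$ to $L$ in a penalty tree of least weight, and
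at most $n$ nonzero vertices of that path are uncharged. Hence
$L\leq c(w)+p_n(w)+n\leq|w|_n+n$.

Finally, if $v$ is covered in some forest, the base of the caret covering
it is an active in-neighbor. Otherwise a tree of each forest ends at $v$.
If one of these is nontrivial, it starts at an active in-neighbor. If both
are trivial, then $v-1$ is exposed in both forests.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:algorithms}.}
We use two consequences of the separator theorem of Lipton and Tarjan
\cite{lt1,lt2}. In a planar graph with $L+1$ vertices one can find, in
polynomial time, a tree decomposition of width $O(\sqrt L)$. For each
$\delta>0$ one can also find, in polynomial time, a set of at most
$\delta L$ vertices whose removal leaves components of size bounded in
terms of $\delta$.

For (1), we find a valid labeling of least cost by the usual dynamic
programming over a tree decomposition. For each point in a bag we record
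its label and whether a supporter has already been found. This gives
$2^{O(\sqrt L)}$ states per bag, and $L\leq\ell+n$. Lemmas \ref{lem:labels}
and \ref{lem:upper} and Theorem \ref{thm:formula} then give a word of
minimal length.

For (2), let $Y$ be a set of at most $\delta L$ points as above. Give label
$n-1$ to the points of $Y\cup\{0\}$, and for the moment neither count them
in the cost nor ask them to have supporters. The remaining problem splits
into independent problems on the components, each of bounded size, and we
solve these exactly. The total cost is at most $p_n(w)$, since an optimal
valid labeling gives a solution once its labels on $Y$ are raised to $n-1$.

We now repair the labeling at each nonzero $y\in Y$. Choose a required
in-neighbor of $y$, and follow supporters from it until a point of label
$n-1$ is reached. The labels on the way are nonnegative and increasing, so
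we pass at most $n-1$ points of smaller label. Raise all of these to $n-1$.
Then $y$ and each raised point have an in-neighbor of label $n-1$, and no
other point loses its supporter.

The result is a valid labeling of cost at most $p_n(w)+n\delta L$. By
Lemmas \ref{lem:labels} and \ref{lem:upper}, it gives a word of length at
most
$$
|w|_n+2n\delta\,(|w|_n+n)\ \leq\ \bigl(1+2n(n+1)\delta\bigr)\,|w|_n .
$$
Taking $\delta=\varepsilon/(2n(n+1))$ completes the proof.
\qed

\end{document}
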